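\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The difference-reflection representation]
{The difference-reflection representation of the affine Hecke algebra as a coinduced module}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and Emsiz constructed a unitary representation of the extended affine Hecke algebra by difference-reflection operators on the weight lattice, and proved that the Macdonald spherical functions diagonalize the center in it. We give a short proof of this result, uniform in the root system. Their representation and the auxiliary integral-reflection representation are one coinduced module written in two systems of coordinates, and their intertwining operator is the change of coordinates.
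\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Macdonald's spherical functions originate in harmonic analysis on $p$-adic groups \cite{mac:spherical}, but much of their theory can be developed inside the affine Hecke algebra $\mathcal{H}$ \cite{nel-ram}. In \cite{DE}, van Diejen and Emsiz realized this theory concretely in the space $C(P)$ of functions on the weight lattice. Their main result has three parts. Certain explicit difference-reflection operators $\hat{T}_0,\ldots,\hat{T}_n$, together with the group $\Omega$ of elements of length zero, define a representation $\hat{T}$ of $\mathcal{H}$ on $C(P)$. The center of $\mathcal{H}$ acts in it diagonally on the Macdonald spherical functions. Finally, the representation is unitary for a weighted $l^2$ norm. The diagonalization is obtained from an invertible operator $\mathcal{J}$ that intertwines $\hat{T}$ with a second representation $I$, in which the commuting Bernstein elements $Y^\lambda$ act by translations.

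Three steps of the original proof are laborious. The braid relations for the $\hat{T}_j$ are reduced to rank two and then checked with computer algebra. The intertwining relations for $\hat{T}_0$ and $\Omega$ require a case analysis with minuscule and quasi-minuscule weights \cite[App.~B]{DE}. The invertibility of $\mathcal{J}$ is proved by triangularity with respect to a combination of the dominance order and the Bruhat order. As is pointed out in \cite[Sec.~5.2]{DE}, the first step can be deduced from the other two. That deduction was later used for a related representation in \cite[Sec.~8]{DEZ1}; other variants of the intertwining operator appear in \cite{DE2,DEZ2,tak}.

The proof below needs none of the three steps. Let $\mathcal{F}$ be the space of linear functionals on $\mathcal{H}$ that transform on the left by the trivial character of the finite Hecke algebra. It is an $\mathcal{H}$-module under right multiplication. A functional $\psi\in\mathcal{F}$ can be recorded as a function on $P$ in two ways:
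\begin{equation*}
w(0)\longmapsto q_w\,\psi(T_w^{-1})\qquad\text{or}\qquad \lambda\longmapsto\psi(Y^{-\lambda}),
\end{equation*}
where $w$ runs through the extended affine Weyl group. In the first coordinates the quadratic relation is the formula for $\hat{T}_j$, with $j=0$ treated like any other index. In the second coordinates the Bernstein relation is the formula for $I$. The operator $\mathcal{J}$ converts the second coordinates into the first, so it is invertible and it intertwines. We quote only elementary facts on Weyl groups, the standard basis of $\mathcal{H}$, and the Bernstein relation.

The module itself is classical. It is dual to the spherical module, which is a parabolic module in the sense of Deodhar \cite{deo}. The comparison of the standard basis and the Bernstein basis of the spherical module belongs to the theory of Matsumoto's functions \cite{mat}, as developed by Cherednik and Ma \cite[Sec.~8.2]{che}, \cite[Sec.~1.2]{che-ma} and by Ion \cite{ion1,ion2}. These works are the closest to ours. In particular, Lemma \ref{D:lem} is the counterpart, for the inverses $T_w^{-1}$, of a multiplication rule recorded in \cite[Sec.~1.2]{che-ma}. Within the finite Weyl group such a rule already underlies \cite[Lem.~5.2]{DE}, and the duality between $I$ and the polynomial representation is in \cite[Sec.~4]{DE}. Our contribution is the observation that applying the rule on the whole affine Weyl group, without choosing coset representatives, yields $\hat{T}$ and both properties of $\mathcal{J}$ at once.

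Section \ref{sec2} fixes the notation, and Sections \ref{sec3} and \ref{sec4} compute the action on $\mathcal{F}$ in the two systems of coordinates. Section \ref{sec5} compares them and diagonalizes the center. Section \ref{sec6} proves unitarity. Theorems \ref{rep:thm}, \ref{diag:thm} and \ref{unit:thm} together form the main result; they are Theorems 3.1, 5.8 and 6.1 of \cite{DE}, in the numbering of the arXiv version. Theorem \ref{J:thm} contains Theorems 5.1 and 5.6 of that paper. The explicit difference operators and Pieri formulas that \cite[Sec.~7]{DE} derives as an application are not rederived here.

\section{Preliminaries}\label{sec2}
We keep the notation of \cite{DE}. The facts in the first two subsections are standard and can be found in \cite[Chs.~2--4]{mac:affine}.

\subsection{Affine Weyl group}
Let $R$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$. We denote by $R^+$ the positive roots, by $\alpha_1,\ldots,\alpha_n$ the simple roots, by $P$ and $P^+$ the weights and the dominant weights, and by $W_0$ the Weyl group. The extended affine Weyl group $W$ is generated by $W_0$ and the translations $t_\lambda:x\mapsto x+\lambda$ with $\lambda\in P$. The map $w\mapsto w(0)$ sends $W$ onto $P$, and its fibers are the cosets $wW_0$.

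The group $W$ permutes the hyperplanes $\langle x,\alpha^\vee\rangle=k$ ($\alpha\in R^+$, $k\in\mathbb{Z}$). The length $\ell(w)=\ell(w^{-1})$ counts those that separate $wA$ from the alcove
\begin{equation*}
A:=\{x\in V\mid 0<\langle x,\alpha^\vee\rangle<1\ \text{for all}\ \alpha\in R^+\}.
\end{equation*}
Let $V_0,\ldots,V_n$ be the walls of $A$, with $V_j=\alpha_j^\perp$ for $j\geq1$. Let $s_j$ be the reflection in $V_j$, and let $\Omega$ be the subgroup of elements of length zero. Every $w\in W$ has a reduced expression $us_{j_1}\cdots s_{j_{\ell(w)}}$ with $u\in\Omega$, and
\begin{equation}\label{wall}
\ell(w)-\ell(s_jw)=
\begin{cases}
1&\text{if $V_j$ separates $wA$ from $A$},\\
-1&\text{otherwise}.
\end{cases}
\end{equation}
Lengths add in the products $vt_\lambda$ and $t_\lambda t_\mu$ for $v\in W_0$ and $\lambda,\mu\in P^+$. For any $\lambda\in P$ the coset $t_\lambda W_0$ has a unique shortest element $u_\lambda$, and lengths add in $u_\lambda v$ for all $v\in W_0$.

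\subsection{Affine Hecke algebra}
Fix a function $q:W\to\mathbb{R}\setminus\{0\}$ that equals $1$ on $\Omega$ and satisfies $q_{ww'}=q_wq_{w'}$ whenever lengths add. Then $q_{w^{-1}}=q_w$. We write $q_j:=q_{s_j}$, and $q_\alpha:=q_j$ for $\alpha\in W_0\alpha_j$ ($1\leq j\leq n$). We also put $W_0(q^{\pm2}):=\sum_{v\in W_0}q_v^{\pm2}$.

The affine Hecke algebra $\mathcal{H}$ is the complex algebra with basis $T_w$ ($w\in W$) in which $T_wT_{w'}=T_{ww'}$ whenever lengths add, and in which $T_j:=T_{s_j}$ satisfies $(T_j-q_j)(T_j+q_j^{-1})=0$. We shall use this quadratic relation in the form
\begin{equation}\label{quad}
T_j-q_j=T_j^{-1}-q_j^{-1}\qquad(0\leq j\leq n).
\end{equation}
The $T_j$ and the $T_u$ ($u\in\Omega$) generate $\mathcal{H}$, and $T_w^*:=T_{w^{-1}}$ defines an antilinear anti-involution. The $T_v$ with $v\in W_0$ span the finite Hecke algebra $\mathcal{H}_0$, which has the trivial character $T_v\mapsto q_v$.

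The elements $Y^{\lambda-\mu}:=T_{t_\lambda}T_{t_\mu}^{-1}$ ($\lambda,\mu\in P^+$) are well defined. For all $\lambda,\mu\in P$ they satisfy $Y^\lambda Y^\mu=Y^{\lambda+\mu}$ and the Bernstein relation \cite{lus}, \cite[Sec.~4.2]{mac:affine}
\begin{equation}\label{bern}
Y^\lambda T_j=T_jY^{s_j\lambda}+(q_j-q_j^{-1})\frac{Y^\lambda-Y^{s_j\lambda}}{1-Y^{-\alpha_j}}\qquad(1\leq j\leq n),
\end{equation}
where the fraction stands for a finite geometric sum.

\subsection{Coinduced module}
Let
\begin{equation*}
\mathcal{F}:=\{\psi\in\operatorname{Hom}_{\mathbb{C}}(\mathcal{H},\mathbb{C})\mid \psi(T_jx)=q_j\psi(x)\ \text{for}\ x\in\mathcal{H},\ 1\leq j\leq n\}.
\end{equation*}
By associativity, $\mathcal{F}$ is a left $\mathcal{H}$-module under
\begin{equation*}
(h\cdot\psi)(x):=\psi(xh)\qquad(h,x\in\mathcal{H}).
\end{equation*}
We will identify it in two ways with the space $C(P)$ of all functions $f:P\to\mathbb{C}$. The group $W$ acts on the latter space by $(wf)(\lambda):=f(w^{-1}\lambda)$.

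\section{Difference-reflection operators}\label{sec3}
For $0\leq j\leq n$, the difference-reflection operator of \cite{DE} on $C(P)$ is
\begin{equation*}
\hat{T}_j:=q_j+\chi_j(s_j-1),\qquad
\chi_j(\lambda):=
\begin{cases}
q_j&\text{if $V_j$ separates $\lambda$ from $A$},\\
1&\text{if $\lambda\in V_j$},\\
q_j^{-1}&\text{otherwise}.
\end{cases}
\end{equation*}

\begin{theorem}[Difference-Reflection Representation]\label{rep:thm}
There is a unique representation $\hat{T}$ of $\mathcal{H}$ on $C(P)$ such that $\hat{T}(T_j)=\hat{T}_j$ for $0\leq j\leq n$ and $\hat{T}(T_u)=u$ for $u\in\Omega$.
\end{theorem}

The theorem is read off from the multiplication rules for the elements
\begin{equation*}
D_w:=q_wT_w^{-1}\qquad(w\in W).
\end{equation*}

\begin{lemma}\label{D:lem}
The $D_w$ form a basis of $\mathcal{H}$. For $w\in W$, $u\in\Omega$ and $0\leq j\leq n$,
\begin{subequations}
\begin{align}
(T_j-q_j)D_w&=q_j^{\ell(w)-\ell(ws_j)}(D_{ws_j}-D_w),\label{left}\\
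D_w(T_j-q_j)&=q_j^{\ell(w)-\ell(s_jw)}(D_{s_jw}-D_w),\label{right}\\
D_wT_u&=D_{u^{-1}w}.\label{omega}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Invert a reduced expression for $T_w$ and expand it by \eqref{quad}. This gives $T_w^{-1}=T_{w^{-1}}$ plus a combination of $T_x$ with $\ell(x)<\ell(w)$, so the $D_w$ form a basis.

Put $\epsilon:=\ell(w)-\ell(s_jw)=\pm1$. Then $T_{s_jw}=T_j^{-\epsilon}T_w$ and $q_{s_jw}=q_j^{-\epsilon}q_w$, so that
\begin{equation*}
q_j^{\epsilon}(D_{s_jw}-D_w)=D_w(T_j^{\epsilon}-q_j^{\epsilon})=D_w(T_j-q_j)
\end{equation*}
by \eqref{quad}. This is \eqref{right}. The same computation with $s_j$ on the other side gives \eqref{left}, and \eqref{omega} follows from $T_{u^{-1}w}=T_u^{-1}T_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep:thm}]
A linear functional $\psi$ on $\mathcal{H}$ can be prescribed freely on the basis $D_w$. By \eqref{left}, it lies in $\mathcal{F}$ if and only if $\psi(D_{ws_j})=\psi(D_w)$ for all $w\in W$ and $1\leq j\leq n$. This says that $\psi(D_w)$ depends only on $w(0)$. We thus have a linear bijection
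\begin{equation}\label{Dmap}
\mathcal{D}:\mathcal{F}\to C(P),\qquad(\mathcal{D}\psi)(w(0)):=\psi(D_w)\quad(w\in W),
\end{equation}
and $\hat{T}(h)\mathcal{D}\psi:=\mathcal{D}(h\cdot\psi)$ defines a representation of $\mathcal{H}$ on $C(P)$.

Let $g=\mathcal{D}\psi$ and $\lambda=w(0)$. Applying $\psi$ to \eqref{omega} gives $\hat{T}(T_u)g=ug$. Applying it to \eqref{right} gives
\begin{equation*}
(\hat{T}(T_j)g)(\lambda)=q_jg(\lambda)+q_j^{\ell(w)-\ell(s_jw)}\bigl(g(s_j\lambda)-g(\lambda)\bigr).
\end{equation*}
If $\lambda\in V_j$, the last difference vanishes. If not, $\lambda$ lies on the same side of $V_j$ as $wA$, because it belongs to the closure of $wA$. The power of $q_j$ then equals $\chi_j(\lambda)$ by \eqref{wall}. Hence $\hat{T}(T_j)=\hat{T}_j$. Uniqueness holds because the $T_j$ and $T_u$ generate $\mathcal{H}$.
\end{proof}

\section{Integral-reflection operators}\label{sec4}
For $1\leq j\leq n$, the integral-reflection operator of \cite{DE} is $I_j:=q_js_j+(q_j-q_j^{-1})J_j$. Here, with $m=\langle\lambda,\alpha_j^\vee\rangle$,
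\begin{equation*}
(J_jf)(\lambda):=
\begin{cases}
-\sum_{k=1}^{m}f(\lambda-k\alpha_j)&\text{if}\ m\geq0,\\[1ex]
\sum_{k=0}^{-m-1}f(\lambda+k\alpha_j)&\text{if}\ m<0.
\end{cases}
\end{equation*}

\begin{proposition}[Integral-Reflection Representation]\label{I:prp}
There is a unique representation $I$ of $\mathcal{H}$ on $C(P)$ such that $I(T_j)=I_j$ for $1\leq j\leq n$ and $I(Y^\mu)=t_\mu$ for $\mu\in P$.
\end{proposition}

This time the coordinates come from Bernstein's basis. We include a proof of this well-known fact, since it takes the place of the triangularity argument for $\mathcal{J}$.

\begin{lemma}\label{B:lem}
The elements $T_vY^\lambda$ $(v\in W_0$, $\lambda\in P)$ form a basis of $\mathcal{H}$.
\end{lemma}

\begin{proof}
Given finitely many of them, choose $\mu$ so that all the weights $\lambda+\mu$ are dominant. Right multiplication by $Y^\mu$ turns them into distinct basis elements $T_{vt_{\lambda+\mu}}$, so they are linearly independent.

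By \eqref{bern} and \eqref{quad}, their span is stable under right multiplication by $T_1^{\pm1},\ldots,T_n^{\pm1}$. It contains $T_{vt_\lambda}$ for $v\in W_0$ and $\lambda\in P^+$, and these elements $vt_\lambda$ meet every coset $wW_0$. Since $T_{ws_j}=T_wT_j^{\pm1}$, the span contains every $T_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{I:prp}]
By Lemma \ref{B:lem}, $\mathcal{H}$ is a free left $\mathcal{H}_0$-module on the $Y^{-\lambda}$. Hence
\begin{equation}\label{Ymap}
\mathcal{Y}:\mathcal{F}\to C(P),\qquad(\mathcal{Y}\psi)(\lambda):=\psi(Y^{-\lambda}),
\end{equation}
is a linear bijection: the preimage of $f$ is the functional $T_vY^{-\lambda}\mapsto q_vf(\lambda)$. Define a representation by $I(h)\mathcal{Y}\psi:=\mathcal{Y}(h\cdot\psi)$. In other words,
\begin{equation}\label{Iact}
(I(h)f)(\lambda)=\psi(Y^{-\lambda}h)\qquad\text{for}\ f=\mathcal{Y}\psi.
\end{equation}
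Taking $h=Y^\mu$ gives $I(Y^\mu)=t_\mu$. Taking $h=T_j$ and using \eqref{bern} gives
\begin{equation*}
(I(T_j)f)(\lambda)=q_jf(s_j\lambda)+(q_j-q_j^{-1})\,\psi\Bigl(Y^{-\lambda}\,\frac{1-Y^{m\alpha_j}}{1-Y^{-\alpha_j}}\Bigr),\qquad m=\langle\lambda,\alpha_j^\vee\rangle.
\end{equation*}
The fraction equals $-\sum_{k=1}^mY^{k\alpha_j}$ if $m\geq0$ and $\sum_{k=0}^{-m-1}Y^{-k\alpha_j}$ if $m<0$. Thus $I(T_j)=I_j$. Uniqueness follows from Lemma \ref{B:lem}.
\end{proof}

\section{Diagonalization of the center}\label{sec5}

\subsection{Intertwining operator}
For $\lambda\in P$, let $w_\lambda\in W_0$ be the shortest element for which $\lambda_+:=w_\lambda\lambda$ is dominant. The intertwining operator of \cite{DE} is given by
\begin{equation}\label{J}
(\mathcal{J}f)(\lambda):=q_{t_{\lambda_+}}q_{w_\lambda}\bigl(I(T_{w_\lambda^{-1}})^{-1}f\bigr)(\lambda_+)\qquad(f\in C(P)).
\end{equation}

\begin{theorem}[Equivalence]\label{J:thm}
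One has $\mathcal{J}=\mathcal{D}\mathcal{Y}^{-1}$. In particular, $\mathcal{J}$ is a linear automorphism of $C(P)$, and
\begin{equation*}
\hat{T}(h)\mathcal{J}=\mathcal{J}I(h)\qquad(h\in\mathcal{H}).
\end{equation*}
\end{theorem}

\begin{proof}
Let $f=\mathcal{Y}\psi$ and $\lambda\in P$. The element $w:=w_\lambda^{-1}t_{\lambda_+}$ sends $0$ to $\lambda$. Lengths add in this product, so $T_w=T_{w_\lambda^{-1}}Y^{\lambda_+}$. By \eqref{Dmap} and \eqref{Iact},
\begin{equation*}
(\mathcal{D}\psi)(\lambda)=\psi(D_w)=q_{t_{\lambda_+}}q_{w_\lambda}\,\psi\bigl(Y^{-\lambda_+}T_{w_\lambda^{-1}}^{-1}\bigr)=(\mathcal{J}f)(\lambda).
\end{equation*}
The other assertions follow because $\mathcal{D}$ and $\mathcal{Y}$ are isomorphisms of $\mathcal{H}$-modules.
\end{proof}

\begin{remark}
Both $\mathcal{D}\psi$ and $\mathcal{Y}\psi$ take the value $\psi(1)$ at the origin, and $\psi(h)=(h\cdot\psi)(1)$. Therefore, for all $w\in W$ and $\lambda\in P$,
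\begin{equation*}
(\mathcal{J}f)(w(0))=q_w\bigl(I(T_w)^{-1}f\bigr)(0),\qquad
(\mathcal{J}^{-1}g)(\lambda)=\bigl(\hat{T}(Y^{-\lambda})g\bigr)(0).
\end{equation*}
For the particular choice $w=t_\lambda w_\lambda^{-1}$, the first formula is the other definition of $\mathcal{J}$ given in \cite[Sec.~5.1]{DE}. The second formula gives the inverse in closed form.
\end{remark}

\subsection{Macdonald spherical functions}
For $\xi\in V$, let $e^{i\xi}\in C(P)$ be the plane wave $\lambda\mapsto e^{i\langle\xi,\lambda\rangle}$. As in \cite{DE}, the Macdonald spherical function is
\begin{equation*}
\Phi_\xi:=\mathcal{J}\phi_\xi,\qquad\text{where}\quad\phi_\xi:=I(\mathbf{1}_0)e^{i\xi},\quad\mathbf{1}_0:=\sum_{v\in W_0}q_vT_v.
\end{equation*}

\begin{theorem}[Diagonalization]\label{diag:thm}
For every $\xi\in V$, the function $\Phi_\xi$ is nonzero and $W_0$-invariant, and it is an eigenfunction of $\hat{T}(z)$ for every central element $z\in\mathcal{H}$. Every finite sum $p(Y)=\sum_{\mu\in P}p_\mu Y^\mu$ with $W_0$-invariant coefficients is central, and
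\begin{equation}\label{eig}
\hat{T}(p(Y))\Phi_\xi=E_p(\xi)\Phi_\xi,\qquad E_p(\xi):=\sum_{\mu\in P}p_\mu e^{-i\langle\xi,\mu\rangle}.
\end{equation}
\end{theorem}

\begin{proof}
If $z$ is central, then $I(z)$ commutes with the translations $t_\mu$. Their joint eigenspace containing $e^{i\xi}$ is one-dimensional, so $I(z)e^{i\xi}=Ee^{i\xi}$ for a scalar $E$. By Theorem \ref{J:thm},
\begin{equation*}
\hat{T}(z)\Phi_\xi=\mathcal{J}I(z\mathbf{1}_0)e^{i\xi}=\mathcal{J}I(\mathbf{1}_0)I(z)e^{i\xi}=E\,\Phi_\xi.
\end{equation*}
When \eqref{bern} is summed with the coefficients $p_\lambda$, the fractions cancel. So $p(Y)$ commutes with $T_1,\ldots,T_n$, and it is central by Lemma \ref{B:lem}. Since $t_\mu e^{i\xi}=e^{-i\langle\xi,\mu\rangle}e^{i\xi}$, the corresponding scalar is $E_p(\xi)$.

Pairing $v$ with $s_jv$ shows that $\mathbf{1}_0\in(1+q_jT_j)\mathcal{H}_0$, whence
\begin{equation}\label{sym}
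(T_j-q_j)\mathbf{1}_0=0\qquad(1\leq j\leq n).
\end{equation}
Thus $\chi_j(s_j-1)\Phi_\xi=\mathcal{J}(I_j-q_j)\phi_\xi=0$, which is the $W_0$-invariance. Finally, with $\psi:=\mathcal{Y}^{-1}e^{i\xi}$ we have $\Phi_\xi(0)=\psi(\mathbf{1}_0)=W_0(q^2)>0$.
\end{proof}

The proof did not use Macdonald's explicit formula \cite{mac:spherical}. To confirm that $\Phi_\xi$ is the classical function, we derive the formula by the familiar method of computing the coefficient of the longest element $w_o\in W_0$ and using symmetry (cf.\ \cite[Sec.~5.5]{mac:affine} and \cite{nel-ram}). Put
\begin{equation*}
c_\alpha(\xi):=\frac{1-q_\alpha^2e^{-i\langle\xi,\alpha\rangle}}{1-e^{-i\langle\xi,\alpha\rangle}}\quad(\alpha\in R),\qquad
c(\xi):=\prod_{\alpha\in R^+}c_\alpha(\xi).
\end{equation*}

\begin{proposition}[Macdonald's Formula]\label{mac:prp}
If $\langle\xi,\alpha\rangle\notin2\pi\mathbb{Z}$ for all $\alpha\in R$, then $\phi_\xi=\sum_{v\in W_0}c(v\xi)e^{iv\xi}$ and
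\begin{equation*}
\Phi_\xi(\lambda)=q_{t_{\lambda_+}}\sum_{v\in W_0}c(v\xi)e^{i\langle v\xi,\lambda_+\rangle}\qquad(\lambda\in P).
\end{equation*}
\end{proposition}

\begin{proof}
By continuity in $\xi$, we may assume that the characters $e^{iv\xi}$ of $P$ are distinct, hence linearly independent, and that no $c_\alpha(\xi)$ vanishes. Summing the geometric series gives $J_je^{i\xi}=(e^{i\xi}-e^{is_j\xi})/(1-e^{i\langle\xi,\alpha_j\rangle})$, that is,
\begin{equation}\label{wave}
q_j(I_j-q_j)e^{i\xi}=c_{-\alpha_j}(\xi)\,(e^{is_j\xi}-e^{i\xi}).
\end{equation}
Hence $\phi_\xi=\sum_va_ve^{iv\xi}$ for certain scalars $a_v$. By \eqref{sym} and \eqref{wave},
\begin{equation*}
a_{s_jv}\,c_{\alpha_j}(v\xi)=a_v\,c_{-\alpha_j}(v\xi)\qquad(v\in W_0,\ 1\leq j\leq n).
\end{equation*}
The numbers $c(v\xi)$ satisfy the same recurrence, because $s_j$ permutes $R^+\setminus\{\alpha_j\}$. So $a_v/c(v\xi)$ is independent of $v$.

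Take a reduced expression $w_o=s_{j_N}\cdots s_{j_1}$. The wave $e^{iw_o\xi}$ arises only from the summand $q_{w_o}T_{w_o}$ of $\mathbf{1}_0$, and only by choosing the reflected wave in each of the $N$ applications of \eqref{wave}. The roots $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ enumerate $R^+$, so
\begin{equation*}
a_{w_o}=\prod_{k=1}^Nc_{-\alpha_{j_k}}(s_{j_{k-1}}\cdots s_{j_1}\xi)=\prod_{\alpha\in R^+}c_{-\alpha}(\xi)=c(w_o\xi).
\end{equation*}
This proves the first formula. The second follows from $\Phi_\xi(\lambda)=\Phi_\xi(\lambda_+)$ and \eqref{J}.
\end{proof}

\section{Unitarity}\label{sec6}
Let $l^2(P,\delta)\subset C(P)$ be the Hilbert space defined by the inner product
\begin{equation*}
\langle f,g\rangle_\delta:=\sum_{\lambda\in P}f(\lambda)\overline{g(\lambda)}\,\delta_\lambda,\qquad
\delta_\lambda:=W_0(q^2)^{-1}q_{u_\lambda}^{-2}.
\end{equation*}
In \cite[Sec.~6]{DE} the parameters $q_j$ are taken in $(0,1)$. Any nonzero real values are allowed here.

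\begin{theorem}[Unitarity]\label{unit:thm}
For every $h\in\mathcal{H}$, the operator $\hat{T}(h)$ restricts to a bounded operator on $l^2(P,\delta)$, and
\begin{equation*}
\langle\hat{T}(h)f,g\rangle_\delta=\langle f,\hat{T}(h^*)g\rangle_\delta\qquad(f,g\in l^2(P,\delta)).
\end{equation*}
\end{theorem}

\begin{proof}
Lift $g=\mathcal{D}\psi$ to the function $\tilde{g}(w):=\psi(T_w^{-1})=q_w^{-1}g(w(0))$ on $W$. Summing over each coset $u_\lambda W_0$ gives
\begin{equation*}
\sum_{w\in W}|\tilde{g}(w)|^2=W_0(q^2)\,W_0(q^{-2})\,\langle g,g\rangle_\delta.
\end{equation*}
So, up to a constant, the lift embeds $l^2(P,\delta)$ isometrically in $l^2(W)$.

By \eqref{omega}, the operator $u\in\Omega$ acts on lifts by the permutation $\tilde{g}\mapsto\tilde{g}(u^{-1}\,\cdot\,)$. By \eqref{right}, the operator $\hat{T}_j$ acts on each pair of values $(\tilde{g}(w),\tilde{g}(s_jw))$ with $\ell(s_jw)>\ell(w)$ by the real symmetric matrix
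\begin{equation*}
\begin{pmatrix}q_j-q_j^{-1}&1\\1&0\end{pmatrix},
\end{equation*}
which does not depend on $w$. Hence $u$ is unitary on $l^2(P,\delta)$, and $\hat{T}_j$ is bounded and self-adjoint. This proves the assertion for the generators $T_u$ and $T_j$, and therefore for all of $\mathcal{H}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{che} I. Cherednik, \emph{Introduction to double Hecke algebras}, arXiv:math/0404307.

\bibitem{che-ma} I. Cherednik and X. Ma, \emph{A new take on spherical, Whittaker and Bessel functions (Spherical and Whittaker functions via DAHA I, II)}, arXiv:0904.4324.

\bibitem{deo} V.V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan-Lusztig polynomials}, J. Algebra \textbf{111} (1987), 483--506.

\bibitem{DE} J.F. van Diejen and E. Emsiz, \emph{Unitary representations of affine Hecke algebras related to Macdonald spherical functions}, J. Algebra \textbf{354} (2012), 180--210; arXiv:1209.3291.

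\bibitem{DE2} J.F. van Diejen and E. Emsiz, \emph{Discrete harmonic analysis on a Weyl alcove}, arXiv:1209.3296.

\bibitem{DEZ1} J.F. van Diejen, E. Emsiz, and I.N. Zurri\'an, \emph{Completeness of the Bethe Ansatz for an open $q$-boson system with integrable boundary interactions}, arXiv:1611.05922.

\bibitem{DEZ2} J.F. van Diejen, E. Emsiz, and I.N. Zurri\'an, \emph{Affine Pieri rule for periodic Macdonald spherical functions and fusion rings}, arXiv:2305.01931.

\bibitem{ion1} B. Ion, \emph{Nonsymmetric Macdonald polynomials and matrix coefficients for unramified principal series}, arXiv:math/0407044.

\bibitem{ion2} B. Ion, \emph{Standard bases for affine parabolic modules and nonsymmetric Macdonald polynomials}, arXiv:math/0406060.

\bibitem{lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{mac:spherical} I.G. Macdonald, \emph{Spherical Functions on a Group of $p$-adic Type}, Publ. Ramanujan Inst., No.~2, Madras, 1971.

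\bibitem{mac:affine} I.G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

\bibitem{mat} H. Matsumoto, \emph{Analyse harmonique dans les syst\`emes de Tits bornologiques de type affine}, Lecture Notes in Math., vol.~590, Springer, Berlin, 1977.

\bibitem{nel-ram} K. Nelsen and A. Ram, \emph{Kostka-Foulkes polynomials and Macdonald spherical functions}, arXiv:math/0401298.

\bibitem{tak} Y. Takeyama, \emph{A discrete analogue of periodic delta Bose gas and affine Hecke algebra}, arXiv:1209.2758.

\end{thebibliography}

\end{document}
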